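\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\vol{{\rm vol}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Min-max widths and Laplace eigenvalues in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The min-max widths of the area functional obey a Weyl law whose constant is known only for surfaces. We compare it with the Weyl constant of the Laplacian.

The nodal density of a plane wave is a lower bound for the ratio, and it is attained on the circle. We prove that in high dimensions the ratio exceeds this bound by an amount independent of the dimension. The exact asymptotics remain open.
\end{abstract}

\maketitle

\section{Introduction}

The theory of Almgren and Pitts \cite{pitts} turns the topology of the space of cycles of a closed Riemannian manifold $(M^{n+1},g)$ into minimal hypersurfaces. Sweepouts with $p$ parameters define the $p$-width $\omega_p(M)$, studied by Gromov \cite{gromov} and Guth \cite{guth}. Marques and Neves \cite{marques-neves} showed that, for $3\leq n+1\leq 7$, it is the mass of a minimal hypersurface, possibly with multiplicities, whose support has Morse index at most $p$. Li \cite{li} extended this to all dimensions. Thus $\omega_p(M)$ is a nonlinear analogue of the $p$-th Laplace eigenvalue $\lambda_p(M)$.

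Liokumovich, Marques and Neves \cite{lmn} proved that there is a constant $a(n)>0$ such that
\begin{equation}\label{weyl}
\lim_{p\to\infty}\omega_p(M)\,p^{-\frac1{n+1}}=a(n)\,\vol(M)^{\frac n{n+1}}
\end{equation}
for every $M$. Together with the classical Weyl law this gives
\begin{equation}\label{beta}
\beta(n):=\lim_{p\to\infty}\frac{\omega_p(M)}{\vol(M)\sqrt{\lambda_p(M)}}=\frac{a(n)\,|B^{n+1}|^{\frac1{n+1}}}{2\pi},
\end{equation}
where $|B^{n+1}|$ is the volume of the Euclidean unit ball.

Little is known about this constant. Chodosh and Mantoulidis \cite{chodosh-mantoulidis} computed $a(1)=\sqrt\pi$, that is, $\beta(1)=1/2$. Nodal sets of polynomials give $\beta(n)\leq |S^n|/|S^{n+1}|$; see Talipov \cite{talipov}. The same paper disproves the conjecture of Marques and Neves that the nodal sets of the first eigenfunctions always form an asymptotically optimal sweepout, and lists the determination of $a(n)$ for $n\geq2$ as open.

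There are two natural candidates for the size of $\beta(n)$ when $n$ is large. The nodal set of the plane wave $\cos x_1$, of eigenvalue one, has area $1/\pi$ per unit volume, and $1/\pi$ is the value of the limit \eqref{beta} on the circle. The nodal set of a Gaussian random wave \cite{berry} of eigenvalue one has mean area per unit volume tending to $1/\sqrt{2\pi}$ as $n\to\infty$.

In this paper we prove that the first candidate is a lower bound, and that it is not the right answer. We expect the second one to be correct:
\medskip

{\bf Random Wave Conjecture:} {\it $\beta(n)\to1/\sqrt{2\pi}$ as $n\to\infty$. Equivalently, $a(n)\sim\sqrt{n/e}$.}
\medskip

\subsection{Remark} We fall short of this conjecture. The gain $\delta$ below is effective but very small, and we prove no new upper bound.
\medskip

Our results are as follows. The first one comes out of the preparation for the second. Both are proved in Section \ref{bounds}.

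\subsection{Theorem}\label{theorem1}{\em For every $n\geq1$ we have $\beta(n)\geq1/\pi$, that is,
$$a(n)\geq 2\,|B^{n+1}|^{-\frac1{n+1}}.$$}

\subsection{Theorem}\label{theorem2}{\em There is a constant $\delta>0$ such that, for every $n\geq2$,
$$\beta(n)\geq\Big(\frac1\pi+\delta\Big)\big(10^6(n+1)^2\big)^{-\frac1{n+1}}.$$
In particular,
$$\liminf_{n\to\infty}\beta(n)>\frac1\pi\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{a(n)}{\sqrt n}>\sqrt{\frac2{\pi e}}.$$}

The usual way of bounding a width from below is to find a member of the sweepout that satisfies $p$ linear conditions. Orthogonality to the eigenfunctions with eigenvalue at most $\lambda$ cannot force more area than $\vol(M)\sqrt\lambda/\pi$, as families of parallel hyperplanes in a large flat torus show. The next statement says that the number of these conditions overestimates, by a factor exponential in $n$, the number of parameters available at that area.

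\subsection{Corollary}\label{corollary}{\em There are $\theta<1$ and $n_0$ such that, for every closed $(M^{n+1},g)$ with $n\geq n_0$ and all sufficiently large $\lambda$,
$$\#\Big\{p:\omega_p(M)\leq\frac{\vol(M)\sqrt\lambda}\pi\Big\}\leq\theta^{\,n+1}\,\#\{p:\lambda_p(M)\leq\lambda\}.$$}

\subsection{The method}
By \eqref{weyl} it is enough to study large flat tori. We pass from sweepouts to families of functions using Dey's comparison \cite{dey} of the widths with the phase transition spectrum of Gaspar and Guaraco \cite{gaspar-guaraco}. Modica's inequality \cite{modica} lets us thicken the interfaces until their thickness is comparable to the wavelength. This step differentiates a min-max value in a parameter, in the spirit of Struwe \cite{struwe}, and it gives Theorem \ref{theorem1}. For comparison, the heat semigroup proofs of Buser's inequality \cite{ledoux,deponti-mondino} use a Gaussian interface profile, where we use the sine.

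If the resulting bound is almost attained, the members of the family that have no low frequencies are almost plane waves, with a direction that changes slowly from point to point. We prove this with constants independent of the dimension, starting from an integral form of the classical maximum principle for $|\nabla u|^2+u^2$.

The main new step is to count these functions. The pair $(u,\nabla u)$ is almost parallel for a metric connection built from the direction field. Since that field is slow, few connections are needed. By Kato's inequality \cite{hsu}, each of them has few sections of low energy. A random projection of Johnson--Lindenstrauss type \cite{jl} then excludes all almost plane waves by a small number of odd nonlinear conditions. Their number is only polynomially larger in $n$ than the number of linear conditions, and such a factor disappears under the $(n+1)$-th root in \eqref{weyl}.
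\medskip

Section 2 fixes the notation. Section 3 produces the families of functions. Section 4 proves the Rigidity Theorem for almost plane waves, and Section 5 bounds their topological complexity. The main theorems are deduced in Section 6. The appendix contains two standard dimension-free estimates.

\section{Basic notation}

We put $d=n+1$ and assume $d\geq3$ until Section \ref{bounds}. The widths are those of cycles mod 2, as in \cite{lmn}. We work on the flat torus $T=\R^d/(L\Z)^d$ and use the following notation:
\begin{itemize}
\item $\av f=L^{-d}\int_Tf$ is the mean value, and $\|f\|=\av{|f|^2}^{1/2}$;
\item tensors carry the Hilbert--Schmidt norm;
\item $\Pi$ is the orthogonal projection onto the eigenfunctions of $-\Delta$ with eigenvalue at most $1$, applied componentwise to tensors;
\item $N=N(d,L)$ is the number of these eigenfunctions.
\end{itemize}
For fixed $d$ and $t>0$, as $L\to\infty$,
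\begin{equation}\label{counting}
\frac N{L^d}\to\frac{|B^d|}{(2\pi)^d}=\frac{(4\pi)^{-d/2}}{\Gamma(\frac d2+1)},\qquad\frac{{\rm Tr}\,e^{t\Delta}}{L^d}\to(4\pi t)^{-d/2}.
\end{equation}
Rescaling $T$ to the unit torus and using \eqref{weyl} and \eqref{beta}, we get
\begin{equation}\label{scaling}
\frac{p(L)}N\to K>0\quad\Longrightarrow\quad\frac{\omega_{p(L)}(T)}{L^d}\to\beta(n)K^{1/d}.
\end{equation}

A compact subset $A=-A$ of a Banach space is called {\it $p$-essential} if there is no continuous odd map $A\to\R^p\setminus\{0\}$. The image of a $p$-essential set under a continuous odd map is $p$-essential.

\section{Min-max theory with thick interfaces}

For $\kappa>0$ consider the double-well potential
$$W(t)=\sqrt{\kappa^2+\tfrac14(1-t^2)^2}-\kappa.$$
It is smooth, even and nonnegative. Its critical points are a nondegenerate local maximum at $0$ and nondegenerate zeros at $\pm1$. It grows quadratically and $W''$ is bounded. On $[-1,1]$ it satisfies
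\begin{equation}\label{potential}
\tfrac12(1-t^2)-\kappa\leq W(t)\leq\tfrac12(1-t^2),
\end{equation}
so that $\sigma:=\int_{-1}^1\sqrt{2W}\leq\pi/2$.

\subsection{Definition} For $\varepsilon>0$ and $u\in H^1(T)$ let
$$\mathcal E_\varepsilon(u)=\av{\frac\varepsilon2|\nabla u|^2+\frac{W(u)}\varepsilon},\qquad e_p(\varepsilon)=\inf_A\max_{u\in A}\mathcal E_\varepsilon(u),$$
where the infimum is over all $p$-essential sets $A\subset H^1(T)$.
\medskip

Gaspar and Guaraco \cite{gaspar-guaraco} define $c_\varepsilon(p)$ in the same way, with the unnormalized energy $L^d\mathcal E_\varepsilon$ and the compact symmetric sets of $\Z_2$-cohomological index at least $p+1$. These values depend only on $W|_{[-1,1]}$, by truncation. Dey \cite{dey} proved that $c_\varepsilon(p)\to\sigma\omega_p$ as $\varepsilon\to0$, on every closed manifold of dimension at least three. A set of index at least $p+1$ is $p$-essential. Hence
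\begin{equation}\label{dey}
\limsup_{\varepsilon\to0}e_p(\varepsilon)\leq\frac\pi2\,\frac{\omega_p(T)}{L^d}.
\end{equation}

\subsection{Proposition}\label{monotone}{\em The function $e_p$ is non-increasing.}

\begin{proof}
We have $\mathcal E_{\varepsilon'}\leq\max\{\varepsilon'/\varepsilon,\varepsilon/\varepsilon'\}\,\mathcal E_\varepsilon$, so $e_p$ is continuous. It therefore suffices to show that its upper right Dini derivative is nonpositive everywhere. Fix $\varepsilon$, let $c=e_p(\varepsilon)$, and write, for $h>0$,
\begin{equation}\label{expansion}
\mathcal E_{\varepsilon+h}(u)=\mathcal E_\varepsilon(u)+h\,\zeta(u)+\frac{h^2\av{W(u)}}{\varepsilon^2(\varepsilon+h)},\qquad\zeta(u)=\av{\frac{|\nabla u|^2}2-\frac{W(u)}{\varepsilon^2}}.
\end{equation}
A critical point of $\mathcal E_\varepsilon$ is smooth and lifts to a bounded solution of $\varepsilon^2\Delta u=W'(u)$ on $\R^d$. Modica's theorem \cite{modica} states that such a solution satisfies $\varepsilon^2|\nabla u|^2\leq2W(u)$. So $\zeta\leq0$ at critical points.

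The functional $\mathcal E_\varepsilon$ is coercive on $H^1(T)$ and satisfies the Palais--Smale condition. Its gradient is odd and globally Lipschitz. Let $\phi_t$ be the downward gradient flow, and fix $\alpha>0$.
\medskip

\noindent{\bf Claim:} {\em There is $\tau>0$ such that $\zeta(\phi_1u)\leq\alpha$ whenever both $\mathcal E_\varepsilon(u)$ and $\mathcal E_\varepsilon(\phi_1u)$ lie in $[c-\tau,c+\tau]$.}
\medskip

Otherwise there are $u_j$ with $\zeta(\phi_1u_j)>\alpha$ and both energies tending to $c$. Then $\int_0^1\|\nabla\mathcal E_\varepsilon(\phi_tu_j)\|_{H^1}^2dt\to0$. So for some $t_j\in[0,1]$ the points $\phi_{t_j}u_j$ form a Palais--Smale sequence, and their distance to $\phi_1u_j$ tends to zero. A subsequence of $\phi_1u_j$ then converges in $H^1$ to a critical point with $\zeta\geq\alpha$, which is impossible.
\medskip

Let $0<\tau'\leq\tau$, and let $A$ be $p$-essential with $\max_A\mathcal E_\varepsilon\leq c+\tau'$. The set $\phi_1(A)$ is also $p$-essential. Let $v\in\phi_1(A)$. If $\mathcal E_\varepsilon(v)<c-\tau$, then $\mathcal E_{\varepsilon+h}(v)\leq(1+h/\varepsilon)(c-\tau)\leq c$ for all $h$ below a threshold independent of $\tau'$. Otherwise the Claim and \eqref{expansion} give
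$$\mathcal E_{\varepsilon+h}(v)\leq c+\tau'+\alpha h+(c+\tau)h^2/\varepsilon^2.$$
Letting $\tau'\to0$ and then $h\to0$, we see that the Dini derivative is at most $\alpha$. Since $\alpha$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Corollary}\label{family}{\em Given $p$, $\varepsilon>0$ and $\kappa'>0$, there is a $p$-essential set $A\subset L^2(T)$ whose elements belong to $H^1(T)$ and satisfy $|u|\leq1$ and
$$\varepsilon\|\nabla u\|^2+\frac{1-\|u\|^2}\varepsilon\leq\pi\,\frac{\omega_p(T)}{L^d}+\kappa'.$$}

\begin{proof}
Take $\kappa=\varepsilon\kappa'/4$. By \eqref{dey} and Proposition \ref{monotone}, there is a $p$-essential set in $H^1(T)$ on which $2\mathcal E_\varepsilon\leq\pi\omega_p(T)/L^d+\kappa'/2$. Truncation at $\pm1$ is a continuous odd map from $H^1(T)$ to $L^2(T)$, and it does not increase the energy. Let $A$ be the image, and apply \eqref{potential}.
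\end{proof}

\section{Almost plane waves}

\subsection{Definition} Let $0<\gamma\leq1$. A function $u\in H^1(T)$ is {\it $\gamma$-extremal} if
$$|u|\leq1,\qquad\Pi u=0,\qquad\|\nabla u\|^2\leq\|u\|^2+\gamma,\qquad\|u\|^2\geq\tfrac12-\gamma.$$
The model is $\cos(k\cdot x)$ with $|k|$ slightly larger than $1$.

\subsection{Definition} A smooth field $B$ of symmetric $d\times d$ matrices on $T$ defines a connection on the trivial bundle with fiber $\R\oplus\R^d$ by
$$\nabla^B_i(f,Y)=\big(\partial_if-\langle Be_i,Y\rangle,\ \partial_iY+f\,Be_i\big).$$
The zeroth order term is skew-symmetric, so the connection is metric. For two such fields and any section $S$,
\begin{equation}\label{difference}
|\nabla^BS-\nabla^{B'}S|\leq|B-B'|\,|S|.
\end{equation}

Fix $s=10^{-5}$. Given $u\in L^2(T)$ we put
$$U=e^{s\Delta}u,\qquad X=\nabla U,\qquad H=\nabla^2U,\qquad Q=U^2+|X|^2,$$
and
$$E(u)=X\otimes X-UH,\qquad S(u)=\frac{(U,X)}{\sqrt{1+Q}}.$$
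The map $u\mapsto S(u)$ is odd and continuous in $L^2$, and $|S(u)|\leq1$. If $U=\cos(k\cdot x)$ with $|k|=1$, then $E=k\otimes k$ is constant and $S$ is parallel for $\nabla^E$. The next theorem is a stable version of this.

\subsection{Rigidity Theorem}\label{rigidity}{\em There is $\gamma>0$, independent of $d$ and $L$, such that for every $\gamma$-extremal $u$ the fields $E=E(u)$ and $S=S(u)$ satisfy
$$\|S\|^2\geq\tfrac25,\qquad\|E\|\leq2,\qquad\|\nabla E\|\leq\tfrac1{10},\qquad\|\nabla^ES\|\leq\tfrac1{10}.$$}

For the rest of the section $u$ is $\gamma$-extremal. The letter $C$ denotes constants independent of $d$, $L$, $\gamma$ and $u$. We write $o(1)$ for quantities bounded in absolute value by $C\gamma^{1/8}$.

Put $K=\nabla^3U$ and $r=\Delta U+U$. By Lemma \ref{heat}, pointwise on $T$,
\begin{equation}\label{pointwise}
|U|\leq1,\qquad|X|+|H|+|K|\leq C.
\end{equation}
The Fourier coefficients $\hat u(k)$ vanish for $|k|\leq1$, and $\sum(|k|^2-1)|\hat u(k)|^2\leq\gamma$. Hence, for $j=0,1,2$,
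\begin{equation}\label{residual}
\|\nabla^jr\|^2=\sum|k|^{2j}(|k|^2-1)^2e^{-2s|k|^2}|\hat u(k)|^2\leq C\gamma.
\end{equation}
We will use the identities
\begin{equation}\label{bochner}
\begin{aligned}
\tfrac12\Delta U^2&=|X|^2-U^2+Ur,\\
\tfrac12\Delta|X|^2&=|H|^2-|X|^2+\langle X,\nabla r\rangle,\\
\tfrac12\Delta|H|^2&=|K|^2-|H|^2+\langle H,\nabla^2r\rangle.
\end{aligned}
\end{equation}
The sum of the first two is
\begin{equation}\label{laplaceQ}
\tfrac12\Delta Q=|H|^2-U^2+R,\qquad\av{|R|}\leq C\sqrt\gamma.
\end{equation}

\subsection{Lemma}\label{Q}{\em We have $\av{|Q-1|}\leq10s+o(1)$ and $\av{(Q-1)^2}\leq11s+o(1)$.}

\begin{proof}
Let $\xi=(Q-1-s)_+$. On the set $\{\xi>0\}$ we have $|X|^2\geq Q-1=\xi+s$. Therefore $\chi=\xi^2/|X|^2$, extended by zero, is a $C^1$ function with $0\leq\chi\leq C$. Since $HX=\frac12\nabla Q-UX$, on the same set
$$|H|^2-U^2\geq\frac{|HX|^2}{|X|^2}-U^2=\frac{|\nabla Q|^2}{4|X|^2}-\frac{U\langle X,\nabla Q\rangle}{|X|^2},$$
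and
$$\nabla\chi=\frac{2\xi\,\nabla Q}{|X|^2}-\frac{\xi^2(\nabla Q-2UX)}{|X|^4}.$$
Multiply \eqref{laplaceQ} by $\chi$ and integrate by parts. The terms containing $U\langle X,\nabla Q\rangle$ cancel, and we are left with
$$\av{\frac{\xi|\nabla Q|^2}{|X|^2}\Big(1-\frac\xi{4|X|^2}\Big)}\leq\av{\chi|R|}\leq C\sqrt\gamma.$$
As $\xi\leq|X|^2\leq C$, this gives $\av{\xi|\nabla Q|^2}\leq C\sqrt\gamma$.

Next consider
$$F(U,Q)=\frac{\arcsin(U/\sqrt Q)}{\sqrt{Q-U^2}}.$$
It is smooth on the compact region $\{|U|\leq1,\ 1+s\leq Q\leq C\}$ and satisfies $(Q-U^2)\partial_UF=1+UF$. Hence
$${\rm div}(\xi^2FX)=\xi^2(1+Fr)+\partial_Q(\xi^2F)\,\langle X,\nabla Q\rangle.$$
The left side has mean zero, so
$$\av{\xi^2}\leq C\av{|r|}+C\av{\xi|\nabla Q|}\leq C\gamma^{1/4}.$$
In particular $\av{(Q-1)_+}\leq s+o(1)$.

On the other hand, $\|U\|^2\geq\|u\|^2-2s\|\nabla u\|^2\geq\frac12-\gamma-4s$. By \eqref{bochner}, $\|X\|^2=\|U\|^2+o(1)$. Thus $\av Q\geq1-8s+o(1)$, and
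$$\av{(1-Q)_+}=\av{(Q-1)_+}+1-\av Q\leq9s+o(1).$$
This proves the first estimate. The second follows from the pointwise inequality $(Q-1)^2\leq(1-Q)_++2s^2+2\xi^2$.
\end{proof}

We measure the failure of $U$ to be a plane wave by the two nonnegative functions
$$D_1=|X|^2|H|^2-|HX|^2,\qquad D_2=|HX+UX|^2=\tfrac14|\nabla Q|^2.$$

\subsection{Lemma}\label{quartic}{\em We have
$$\av{D_1+3D_2}\leq42s+o(1),\qquad\|\nabla E\|^2=4\av{D_1}+o(1),\qquad\|E\|^2\leq3+o(1).$$}

\begin{proof}
Put $a=\av{U^4}$, $b=\av{|X|^4}$ and $c=\av{|HX|^2}$. By \eqref{pointwise} and \eqref{residual}, the following identities hold up to errors $o(1)$:
\begin{itemize}
\item[(i)] $\av{U^2|X|^2}=a/3$;
\item[(ii)] $2\av{U\,H(X,X)}=a/3-b$;
\item[(iii)] $\av{|X|^2|H|^2}=b-2c$;
\item[(iv)] $\av{U^2|H|^2}=b$;
\item[(v)] $\av{U^2|K|^2}=\av{|X|^2|H|^2}$.
\end{itemize}
For (i) and (ii), multiply $\Delta U=-U+r$ by $U^3$ and by $U|X|^2$, and integrate by parts. For (iii), multiply the second line of \eqref{bochner} by $|X|^2$. For (iv) and (v), insert \eqref{bochner} in $\av{U^2\Delta f}=\av{f\Delta U^2}$ with $f=|X|^2$ and $f=|H|^2$.

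Up to $o(1)$ we obtain $\av{D_1}=b-3c$ and $\av{D_2}=c+\frac23a-b$. Hence
\begin{equation}\label{ab}
\av{D_1+3D_2}=2(a-b)+o(1).
\end{equation}
Since $\av{U^2-|X|^2}=o(1)$,
$$a-b=\av{(U^2-|X|^2)(Q-1)}+o(1)\leq\av{Q\,|Q-1|}+o(1).$$
Now $Q|Q-1|\leq|Q-1|+(Q-1)^2$, so Lemma \ref{Q} gives the first assertion.

Differentiating $E$ we get
$$\partial_kE_{ij}=H_{ik}X_j+X_iH_{jk}-X_kH_{ij}-UK_{ijk}.$$
Because $K$ is symmetric,
$$|\nabla E|^2=3|X|^2|H|^2-2|HX|^2-U\langle X,\nabla|H|^2\rangle+U^2|K|^2.$$
The mean of the third term, with its sign, is $\av{(|X|^2-U^2)|H|^2}+o(1)$. By (iii), (iv) and (v),
$$\|\nabla E\|^2=5(b-2c)-2c-b+o(1)=4(b-3c)+o(1).$$

Finally, (ii) and (iv) give $\|E\|^2=3b-a/3+o(1)$, while \eqref{ab} gives $b\leq a+o(1)\leq1+o(1)$.
\end{proof}

\begin{proof}[Proof of the Rigidity Theorem]
The section $Z=(U,X)$ satisfies
$$|\nabla^EZ|^2=|X-EX|^2+|H+UE|^2.$$
By the definition of $E$,
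\begin{align*}
X-EX&=(1-Q)X+U(HX+UX),\\
H+UE&=(1-Q)H+\big(|X|^2H+UX\otimes X\big),
\end{align*}
and expanding the square shows that
$$\big||X|^2H+UX\otimes X\big|^2=|X|^2(D_1+D_2).$$
Since $\nabla^E$ is metric and $|Z|^2=Q$,
$$\nabla^E_iS=\frac1{\sqrt{1+Q}}\Big(\nabla_i^EZ-\frac{\langle Z,\nabla_i^EZ\rangle}{1+Q}Z\Big).$$
So $|\nabla^ES|^2\leq|\nabla^EZ|^2/(1+Q)$. Using $|X|^2\leq Q$ and $|U|\leq1$, we get
$$|\nabla^ES|^2\leq2(1-Q)^2+2(1-Q)^2|H|^2+2D_1+4D_2.$$
Multiplying \eqref{laplaceQ} by $(1-Q)^2$ and integrating by parts,
\begin{align*}
\av{(1-Q)^2|H|^2}&=\av{(1-Q)^2U^2}+\av{(1-Q)|\nabla Q|^2}+o(1)\\
&\leq\av{(1-Q)^2}+4\av{D_2}+o(1).
\end{align*}
Lemmas \ref{Q} and \ref{quartic} now yield
$$\|\nabla^ES\|^2\leq4\av{(1-Q)^2}+\av{2D_1+12D_2}+o(1)\leq212s+o(1).$$
They also yield $\|\nabla E\|^2\leq168s+o(1)$, $\|E\|^2\leq3+o(1)$ and
$$\|S\|^2=\av{\frac Q{1+Q}}\geq\frac12-\frac12\av{|Q-1|}\geq\frac12-5s+o(1).$$
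As $s=10^{-5}$, all four inequalities of the theorem hold once $\gamma$ is below an absolute constant.
\end{proof}

\section{Odd maps}

From now on $\gamma$ is the constant of the Rigidity Theorem. For a smooth field $B$ of symmetric matrices, let $V_B$ be the span of the eigensections of $(\nabla^B)^*\nabla^B$ with eigenvalue at most $1$. Let $\pi_B$ be the orthogonal projection onto $V_B$.

\subsection{Lemma}\label{kato}{\em There is $L_0=L_0(d)$ such that $\dim V_B\leq2d^2N$ for all $L\geq L_0$ and all $B$.}

\begin{proof}
For a metric connection on a bundle of rank $k$ over a closed manifold, the heat trace of the connection Laplacian is at most $k$ times the scalar heat trace \cite{hsu}. Hence
$$\dim V_B\leq(d+1)\,e^t\,{\rm Tr}\,e^{t\Delta}$$
for every $t>0$, and the right side does not depend on $B$. Take $t=d/2$. By \eqref{counting} and Stirling's formula, the right side divided by $N$ converges as $L\to\infty$ to
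$$(d+1)\Big(\frac{2e}d\Big)^{d/2}\Gamma\Big(\frac d2+1\Big)\leq(d+1)\,e\sqrt{d/2}<2d^2.\qedhere$$
\end{proof}

\subsection{Lemma}\label{net}{\em There is a set $\mathcal B$ of at most $e^{4d^2N}$ smooth fields of symmetric matrices such that every $\gamma$-extremal $u$ satisfies $\|\pi_BS(u)\|>1/2$ for some $B\in\mathcal B$.}

\begin{proof}
The symmetric matrix fields with $\Pi B=B$ form a space of dimension at most $d^2N$. By volume comparison, its ball of radius $2$ has a $\frac1{10}$-net $\mathcal B$ with at most $41^{d^2N}\leq e^{4d^2N}$ elements.

Let $u$ be $\gamma$-extremal. The Rigidity Theorem gives $\|\Pi E\|\leq2$ and $\|E-\Pi E\|\leq\|\nabla E\|\leq\frac1{10}$. So $\|E-B\|\leq\frac15$ for some $B\in\mathcal B$. Since $|S|\leq1$, inequality \eqref{difference} implies
$$\|S-\pi_BS\|\leq\|\nabla^BS\|\leq\|\nabla^ES\|+\|E-B\|\leq\tfrac3{10}.$$
Therefore $\|\pi_BS\|^2\geq\frac25-\frac9{100}>\frac14$.
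\end{proof}

The number of subspaces $V_B$ is exponential in $N$, so we cannot afford to use all the projections $\pi_B$. The next lemma shows that only the logarithm of this number matters.

\subsection{Lemma}\label{odd}{\em Let $V_1,\dots,V_J$ be subspaces of dimension at most $D$ of a real Hilbert space, with orthogonal projections $\pi_j$. Let
$$\mathcal Y=\{y:\|y\|\leq1\text{ and }\|\pi_jy\|>1/2\text{ for some }j\}.$$
If $m\geq2\cdot10^4(D+2\log J+1)$, there is a continuous odd map $\mathcal Y\to\R^m\setminus\{0\}$.}

\begin{proof}
The functions
$$\theta_j(y)=\frac{(\|\pi_jy\|-\frac12)_+}{\sum_i(\|\pi_iy\|-\frac12)_+}$$
form an even partition of unity on $\mathcal Y$. The map $z(y)=\sum_j\theta_j(y)\,\pi_jy$ is continuous and odd. It satisfies
$$\|z(y)\|\geq\langle z(y),y\rangle=\sum_j\theta_j(y)\|\pi_jy\|^2\geq\tfrac14.$$
Let $G$ be the linear map given by Lemma \ref{projection}. Expanding the square,
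$$|Gz(y)|^2\geq\|z(y)\|^2-\tfrac3{50}\sum_{i,j}\theta_i(y)\theta_j(y)\geq\tfrac1{16}-\tfrac3{50}>0.$$
So $G\circ z$ is the required map.
\end{proof}

\subsection{Proposition}\label{few}{\em Let $L\geq L_0(d)$. Let $A\subset L^2(T)$ be compact and symmetric, and suppose that every $u\in A$ with $\Pi u=0$ is $\gamma$-extremal. Then $A$ is not $p$-essential for any $p\geq10^6d^2N$.}

\begin{proof}
Let $A_0=\{u\in A:\Pi u=0\}$. Apply Lemma \ref{odd} to the subspaces $V_B$, $B\in\mathcal B$. By Lemmas \ref{kato} and \ref{net} we may take $m=3\cdot10^5d^2N$, and $S(A_0)\subset\mathcal Y$. Composing with $S$, we obtain a continuous odd map $h:A_0\to\R^m\setminus\{0\}$.

Extend $h$ continuously to $A$ by Tietze's theorem, and replace the extension by its odd part $\tilde h$. This still agrees with $h$ on $A_0$. The map $u\mapsto(\Pi u,\tilde h(u))$ is then a continuous odd map from $A$ to $\R^{N+m}\setminus\{0\}$, and $N+m\leq10^6d^2N$.
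\end{proof}

\section{Width bounds}\label{bounds}

\subsection*{Theorem \ref{theorem1}}{\em For every $n\geq1$ we have $\beta(n)\geq1/\pi$.}

\begin{proof}
For $n=1$ we have $\beta(1)=1/2$ by \cite{chodosh-mantoulidis}. For $n\geq2$, apply Corollary \ref{family} with $p=N$ and $\varepsilon=1$. The odd map $\Pi$ takes values in $\R^N$, so it vanishes at some $u\in A$. For this function $\|\nabla u\|\geq\|u\|$, and hence
$$1\leq\|\nabla u\|^2+1-\|u\|^2\leq\pi\,\frac{\omega_N(T)}{L^d}+\kappa'.$$
Let $\kappa'\to0$, then let $L\to\infty$ and use \eqref{scaling}.
\end{proof}

\subsection*{Theorem \ref{theorem2}}{\em There is a constant $\delta>0$ such that, for every $n\geq2$,
$$\beta(n)\geq\Big(\frac1\pi+\delta\Big)\big(10^6(n+1)^2\big)^{-\frac1{n+1}}.$$}

\begin{proof}
Put $\eta=\gamma/14$ and $\delta=\eta^2$. Let $L\geq L_0(d)$ and $p=10^6d^2N$. Suppose, for a contradiction, that
$$\frac{\omega_p(T)}{L^d}\leq\frac1\pi+\delta.$$
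Corollary \ref{family}, with $\varepsilon=1-\eta$ and $\kappa'=\delta$, gives a $p$-essential set $A$ whose elements satisfy $|u|\leq1$ and
$$\varepsilon\|\nabla u\|^2+\frac{1-\|u\|^2}\varepsilon\leq1+5\delta.$$

Let $u\in A$ with $\Pi u=0$. Put $x=\|u\|^2\leq1$ and $y=\|\nabla u\|^2-x\geq0$. Multiplying the last inequality by $\varepsilon$ and rearranging,
$$\varepsilon^2y+\eta\leq(1-\varepsilon^2)x+5\delta\leq2\eta x+5\eta^2.$$
Since $y\geq0$, this gives $x\geq\frac12-\frac52\eta$. Since $x\leq1$ and $\eta\leq\frac12$, it also gives $y\leq4(\eta+5\eta^2)\leq14\eta$. Thus $u$ is $\gamma$-extremal.

By Proposition \ref{few}, $A$ is not $p$-essential, a contradiction. Therefore $\omega_p(T)/L^d>\frac1\pi+\delta$ for all $L\geq L_0(d)$. Letting $L\to\infty$ and using \eqref{scaling},
$$\beta(n)\,(10^6d^2)^{1/d}\geq\frac1\pi+\delta.$$
The two statements about lower limits follow from \eqref{beta}, because $(10^6d^2)^{1/d}\to1$ and $|B^d|^{1/d}\sim\sqrt{2\pi e/d}$.
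\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary}]
By \eqref{weyl}, \eqref{beta} and the classical Weyl law, the quotient of the two cardinalities tends to $(\pi\beta(n))^{-(n+1)}$ as $\lambda\to\infty$. For large $n$, Theorem \ref{theorem2} gives $\pi\beta(n)>1+\delta$. So we may take $\theta=1/(1+\delta)$.
\end{proof}

\appendix

\section{Two dimension-free estimates}

\subsection{Lemma}\label{heat}{\em If $|u|\leq1$, then $|\nabla^je^{s\Delta}u|^2\leq j!\,(2s)^{-j}$ for all $j\geq0$ and $s>0$.}

\begin{proof}
Let $g$ be a standard Gaussian vector in $\R^d$ and $\mathcal H_j(g)$ its $j$-th Hermite tensor. Differentiating the heat kernel,
$$\nabla^je^{s\Delta}u(x)=(2s)^{-j/2}\,\mathbb E\big[u(x+\sqrt{2s}\,g)\,\mathcal H_j(g)\big].$$
For a symmetric $j$-tensor $\tau$ of norm one, $\mathbb E\langle\tau,\mathcal H_j(g)\rangle^2=j!$. The claim follows from the Cauchy--Schwarz inequality.
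\end{proof}

\subsection{Lemma}\label{projection}{\em Let $V_1,\dots,V_J$, $D$ and $m$ be as in Lemma \ref{odd}. There is a linear map $G:V_1+\dots+V_J\to\R^m$ such that
$$|\langle Gv,Gw\rangle-\langle v,w\rangle|\leq\tfrac3{50}$$
whenever $v\in V_i$ and $w\in V_j$ have norm at most one.}

\begin{proof}
In an orthonormal basis, let $G$ have independent centered Gaussian entries of variance $1/m$. On a fixed subspace of dimension $k\leq m$, all singular values of $G$ lie within $\sqrt{k/m}+t$ of $1$, except with probability at most $2e^{-mt^2/2}$ \cite[Theorem II.13]{davidson-szarek}.

Apply this with $t=\frac1{100}$ to each subspace $V_i+V_j$. Here $\sqrt{k/m}\leq\sqrt{2D/m}\leq\frac1{100}$, and the total probability of failure is at most $2J^2e^{-m/(2\cdot10^4)}\leq2/e<1$. So for some $G$ all these singular values lie within $\frac1{50}$ of $1$. Their squares then lie within $\frac3{50}$ of $1$, which proves the lemma.
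\end{proof}

\end{document}
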